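\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bN}{\mathbf N}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\F}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\bL}{\mathbf L}

\begin{document}

\title[Square functions in the Dunkl setting]{A short proof of the upper and lower bounds for square functions in the Dunkl setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two-sided $L^p$ estimates, $1<p<\infty$, of Dziuba\'nski and Hejna for Littlewood--Paley square functions with non-radial kernels in the rational Dunkl setting. The main tool is an energy inequality for the unitary group generated by a single Dunkl operator.
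\end{abstract}

\maketitle

\section{Introduction and statements of results}

Fix a normalized root system $R$ in $\R^N$ and a multiplicity function $k\geq 0$. We write $dw$, $\bN$, $\nabla_k$, $\Gamma$, $\F$, and $*$ for the associated measure, homogeneous dimension, Dunkl gradient, carr\'e du champ, Dunkl transform, and Dunkl convolution. Their definitions are recalled in Section~\ref{sec:prelim}. The norm in $L^p(dw)$ is denoted by $\|\cdot\|_p$. With $\phi_t(\x)=t^{-\bN}\phi(\x/t)$, consider the square functions
\begin{align*}
S_{\nabla_k,\phi}f&=\Big(\int_0^\infty \|t\nabla_k(\phi_t*f)\|^2\frac{dt}{t}\Big)^{1/2},\\
S_{\nabla,\phi}f&=\Big(\int_0^\infty \|t\nabla(\phi_t*f)\|^2\frac{dt}{t}\Big)^{1/2},\\
S_{\psi}f&=\Big(\int_0^\infty |\psi_t*f|^2\frac{dt}{t}\Big)^{1/2},\\
S_{\nabla_t,\phi}f&=\Big(\int_0^\infty |t\partial_t(\phi_t*f)|^2\frac{dt}{t}\Big)^{1/2},\\
\mathfrak g_{\Gamma,\phi}f&=\Big(\int_0^\infty t^2\,\Gamma(\phi_t*f)\frac{dt}{t}\Big)^{1/2}.
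\end{align*}
For an integer $\ell\geq0$ and a real $L\geq0$, let $\cC^\ell_L$ be the space of all $u\in C^\ell(\R^N)$ with finite norm
\[
\max_{|\beta|\leq \ell}\ \sup_{\x\in\R^N}\,(1+\|\x\|)^L|\partial^\beta u(\x)|.
\]
Throughout, $s$ is an integer with $2s>\bN+1$, and $M>\lfloor\bN\rfloor+1$. No function is assumed to be radial. The following three results are due to Dziuba\'nski and Hejna \cite{DzH}.

\begin{theorem}\label{teo:upper}
Let $\phi,\psi\in\cC^{2s}_{\bN+M}$ with $\int\psi\,dw=0$, and let $1<p<\infty$. There is $C>0$ such that
\[
\|S_{\nabla_k,\phi}f\|_p+\|S_{\nabla,\phi}f\|_p+\|S_\psi f\|_p+\|\mathfrak g_{\Gamma,\phi}f\|_p\leq C\|f\|_p,\qquad f\in L^p(dw).
\]
\end{theorem}

Call a function $m$ on $\R^N$ \emph{non-degenerate} if $\sup_{t>0}|m(t\xi)|>0$ for each $\xi\neq0$.

\begin{theorem}\label{teo:lower}
In the situation of Theorem~\ref{teo:upper}, suppose that $\F\phi$ and $\F\psi$ are non-degenerate. There is $C>0$ such that, for $f\in L^p(dw)$,
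\[
\|f\|_p\leq C\|S_{\nabla_k,\phi}f\|_p,\qquad \|f\|_p\leq C\|S_\psi f\|_p,\qquad \|f\|_p\leq C\|\mathfrak g_{\Gamma,\phi}f\|_p .
\]
\end{theorem}

\begin{corollary}\label{coro}
Let $\phi\in\cC^{2s+1}_{\bN+M+1}$ and $1<p<\infty$. Then $\|S_{\nabla_t,\phi}f\|_p\leq C\|f\|_p$ for $f\in L^p(dw)$. If $\F\phi$ is non-degenerate, then also $\|f\|_p\leq C\|S_{\nabla_t,\phi}f\|_p$.
\end{corollary}

Before \cite{DzH}, such bounds had been studied for the Poisson and heat kernels, with restrictions on $p$ or on the root system \cite{Soltani1,Soltani2,LZL,LiZhao}. The obstacle for general kernels is that Young's inequality is not available for non-radial Dunkl convolutions. In \cite{DzH} it is overcome by a vector valued Calder\'on--Zygmund theory adapted to the distance between orbits. The required size and H\"older estimates of kernels are derived there by means of Bessel potentials, the Gaussian bounds of \cite{ADzH}, and the results on translations from \cite{DzHmult}. The lower bounds use in addition the multiplier theorem of \cite{DzHmult}. Further kernel estimates and sharper multiplier theorems were obtained later in \cite{DzHrem,Bui,CLWW}.

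The present proof needs none of these results. It uses, in place of the Dunkl translations, the unitary operators $U_\eta$ with symbols $e^{i\langle\eta,\xi\rangle}$. Their generators are the Dunkl operators, which obey the ordinary product rule when one factor is reflection invariant. So one integration by parts bounds $U_\eta$ on $L^2$ with a slowly varying invariant weight. Poisson integrals of invariant functions are such weights. By duality, the family $P_tU_{t\eta}$, where $P_t$ is the Poisson semigroup, acts on $L^p(dw;L^2(dt/t))$ with norm at most $C(1+\|\eta\|)^{\bN/2}$. Classical Fourier inversion in $\eta$ then handles every symbol supported in an annulus, and both theorems follow from this case.

Besides basic Dunkl theory, we quote R\"osler's positivity theorem (Theorem~\ref{teo:Roesler}) and Stein's inequalities for general symmetric Markov semigroups (Theorem~\ref{teo:Stein}). The latter are applied to $P_t$ only, and involve neither non-radial kernels nor spatial derivatives. Several of our devices are classical. The weighted energy method goes back to Gaffney \cite{Gaffney}; for energy arguments for the Dunkl wave equation see \cite{BO}. Building multipliers from a unitary group follows \cite{CGT}, dualizing against a maximal function follows \cite{Stein}, and the reproducing formula is of Calder\'on's type \cite{CT}. Proposition~\ref{prop:classes} and the reduction of Corollary~\ref{coro} to the theorems come from \cite{DzH}, and the first inequality in \eqref{eq:p} is contained in \cite[Proposition 5.1]{ADzH}. We include proofs of these three facts. The new step is Proposition~\ref{prop:key}.

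\section{Preliminaries and notation}\label{sec:prelim}

The facts quoted here can be found in \cite{Dunkl,deJeu,RoeslerNotes}. The roots satisfy $\|\alpha\|^2=2$, so the reflections are $\sigma_\alpha\x=\x-\langle\x,\alpha\rangle\alpha$. They generate a finite group $G$, under which $k$ is invariant. We put
\[
dw(\x)=\prod_{\alpha\in R}|\langle\x,\alpha\rangle|^{k(\alpha)}d\x,\qquad \bN=N+\sum_{\alpha\in R}k(\alpha).
\]
The measure $dw$ is $G$-invariant, and $(1+\|\x\|)^{-L}\in L^1(dw)$ for $L>\bN$. We fix once and for all
\begin{equation}\label{eq:na}
n=\lfloor\bN\rfloor+1\quad\text{and a real $a$ with}\quad \bN<a<\min(n,2s-1).
\end{equation}

For $u\in C^1(\R^N)$ and $\alpha\in R$ let
\begin{equation}\label{eq:delta}
\delta_\alpha u(\x)=\frac{u(\x)-u(\sigma_\alpha\x)}{\langle\x,\alpha\rangle}=\int_0^1(\partial_\alpha u)(\x-r\langle\x,\alpha\rangle\alpha)\,dr .
\end{equation}
The Dunkl operators and the carr\'e du champ are
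\[
T_\eta u=\partial_\eta u+\sum_{\alpha\in R}\frac{k(\alpha)}2\langle\alpha,\eta\rangle\,\delta_\alpha u,\qquad
\Gamma(u)=\|\nabla u\|^2+\sum_{\alpha\in R}\frac{k(\alpha)}2|\delta_\alpha u|^2 .
\]
We write $T_j=T_{e_j}$, $\nabla_k=(T_1,\dots,T_N)$, and $\Delta_k=\sum_jT_j^2$. For $u\in C^2$, the expression $\Gamma(u)$ equals $\frac12(\Delta_k|u|^2-u\Delta_k\bar u-\bar u\Delta_ku)$; see \cite[Lemma 4.4]{GLR}. At each point, $\Gamma(u)^{1/2}$ is a seminorm in $u$, and
\begin{equation}\label{eq:dom}
\|\nabla u\|+\|\nabla_ku\|\leq C\,\Gamma(u)^{1/2}.
\end{equation}
It is clear from the definition that
\begin{equation}\label{eq:Leibniz}
T_\eta(Wu)=W\,T_\eta u+u\,\partial_\eta W\qquad\text{if $W\in C^1$ is $G$-invariant.}
\end{equation}
Moreover, $T_\eta\colon\cC^\ell_L\to\cC^{\ell-1}_L$ is bounded for $\ell\geq1$. To see this, differentiate the quotient in \eqref{eq:delta} where $|\langle\x,\alpha\rangle|>1$. Elsewhere differentiate the integral, whose argument then stays within distance $\sqrt2$ of $\x$. We also have
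\begin{equation}\label{eq:parts}
\int (T_\eta u)\,v\,dw=-\int u\,(T_\eta v)\,dw\qquad\text{for } u\in\cC^1_L,\ L>\bN,\ v\in\cC^1_0 .
\end{equation}
This is standard for compactly supported $u$, and extends by \eqref{eq:Leibniz} and radial cut-offs.

The Dunkl kernel $E$ is the entire function on $\mathbb C^N\times\mathbb C^N$ determined by $T_\eta E(\cdot,\y)=\langle\eta,\y\rangle E(\cdot,\y)$ and $E(0,\y)=1$. It is symmetric, $E(\lambda\x,\y)=E(\x,\lambda\y)$ for $\lambda\in\mathbb C$, and $E(\sigma\x,\sigma\y)=E(\x,\y)$ for $\sigma\in G$.

\begin{theorem}[R\"osler \cite{Roesler99}]\label{teo:Roesler}
For each $\y\in\R^N$ there is a probability measure $\mu_\y$ on the ball $\{\z\in\R^N:\|\z\|\leq\|\y\|\}$ such that $E(\x,\y)=\int e^{\langle\x,\z\rangle}d\mu_\y(\z)$ for all $\x\in\mathbb C^N$.
\end{theorem}

In particular, for $\x,\xi\in\R^N$,
\begin{equation}\label{eq:E}
|\partial^\beta_\xi E(i\xi,\x)|\leq\|\x\|^{|\beta|},\qquad \|\nabla_\x E(i\xi,\x)\|\leq\|\xi\|.
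\end{equation}
The Dunkl transform
\[
\F f(\xi)=c_k^{-1}\int E(-i\xi,\x)f(\x)\,dw(\x),\qquad c_k=\int e^{-\|\x\|^2/2}dw(\x),
\]
is unitary on $L^2(dw)$ and is an automorphism of the Schwartz class $\mathcal S$. Its inverse has the kernel $c_k^{-1}E(i\xi,\x)$. For $u$ as in \eqref{eq:parts} we get $\F(T_\eta u)(\xi)=i\langle\eta,\xi\rangle\F u(\xi)$. For a bounded function $m$ and $t>0$ we write
\[
m(tD)f=\F^{-1}\big(m(t\,\cdot)\F f\big).
\]
The Dunkl convolution is given by
\[
\phi_t*f(\x)=\int\phi_t(\x,\y)f(\y)\,dw(\y),\qquad \phi_t(\x,\cdot)=\F\big[\F\phi(t\,\cdot)\,E(i\,\cdot,\x)\big].
\]
For $f\in\mathcal S$ and $\phi,\F\phi\in L^1(dw)$, Fubini's theorem shows that $\phi_t*f=m(tD)f$ with $m=c_k\F\phi$.

The next proposition translates our hypotheses into a condition on symbols. The one after it serves only to pass from $\mathcal S$ to $L^p(dw)$.

\begin{proposition}\label{prop:classes}
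If $L>\bN+\ell'$, then $\F\colon\cC^\ell_L\to\cC^{\ell'}_\ell$ is bounded. In particular, $\F\phi\in\cC^n_{2s}$ for $\phi\in\cC^{2s}_{\bN+M}$.
\end{proposition}

\begin{proof}
Let $u\in\cC^\ell_L$, $|\beta|\leq\ell$, and $|\gamma|\leq\ell'$. Then $(i\xi)^\beta\F u=\F(T^\beta u)$ with $T^\beta u\in\cC^0_L$. By \eqref{eq:E}, $\partial^\gamma(\xi^\beta\F u)$ is continuous and bounded. By the Leibniz rule and induction on $|\gamma|$, so is $\xi^\beta\partial^\gamma\F u$.
\end{proof}

\begin{proposition}\label{prop:meaning}
Let $\phi\in\cC^{2s}_{\bN+M}$ and $r>1$. For $\|\x\|<r$ and $1/r<t<r$,
\begin{equation}\label{eq:local}
|\phi_t(\x,\y)|+\|\nabla_\x\phi_t(\x,\y)\|\leq C_r(1+\|\y\|)^{-n}.
\end{equation}
Hence $\phi_t*f\in C^1(\R^N)$ for $f\in L^p(dw)$, $1<p<\infty$. If $f_i\to f$ in $L^p(dw)$, then $\phi_t*f_i\to\phi_t*f$ locally uniformly, together with the gradients.
\end{proposition}

\begin{proof}
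Take $\rho\in\mathcal S$ with $\int\rho(\eta)e^{-i\langle\eta,\z\rangle}d\eta=1$ for $\|\z\|\leq r$. By Theorem~\ref{teo:Roesler}, $E(i\xi,\x)=\int\rho(\xi-\eta)E(i\eta,\x)\,d\eta$ for $\|\x\|<r$. Differentiating and using \eqref{eq:E}, we find
\[
\|\partial_\xi^\beta\nabla_\x E(i\xi,\x)\|\leq C_{r,\beta}(1+\|\xi\|).
\]
So the products of $\F\phi(t\,\cdot)$ with $E(i\,\cdot,\x)$ and with $\partial_{x_j}E(i\,\cdot,\x)$ are bounded in $\cC^n_{2s-1}$. As $2s-1>\bN$, their Dunkl transforms are bounded in $\cC^0_n$ by Proposition~\ref{prop:classes}. This is \eqref{eq:local}. The rest follows by dominated convergence and H\"older's inequality, because $n>\bN$.
\end{proof}

\section{The Poisson semigroup}

Let $P_t=e^{-t\|D\|}$ be the Poisson semigroup. By \cite{Roesler98}, the heat semigroup $e^{r\Delta_k}$ has the kernel
\[
h_r(\x,\y)=c_k^{-1}(2r)^{-\bN/2}e^{-(\|\x\|^2+\|\y\|^2)/(4r)}E\big(\x/(2r),\y\big),
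\]
and $\int h_r(\x,\y)\,dw(\y)=1$. By subordination, $P_t$ has the kernel
\[
p_t(\x,\y)=\frac{t}{2\sqrt\pi}\int_0^\infty e^{-t^2/(4r)}h_r(\x,\y)\,r^{-3/2}dr.
\]
It is positive and symmetric, has integral $1$ in each variable, and satisfies $p_t(\sigma\x,\sigma\y)=p_t(\x,\y)$ for $\sigma\in G$. Put $\kappa=(\bN+1)/2$. Inserting Theorem~\ref{teo:Roesler} and integrating in $r$, we obtain the known formula
\begin{equation}\label{eq:Poisson}
p_t(\x,\y)=c\,t^{-\bN}\int\Big(1+\frac{\|\x-\z\|^2+\|\y\|^2-\|\z\|^2}{t^2}\Big)^{-\kappa}d\mu_\y(\z).
\end{equation}

\subsection{Pointwise estimates}

\begin{lemma}\label{lem:Poisson}
For $t>0$ and $\lambda\geq1$,
\begin{equation}\label{eq:p}
\|\nabla_\x p_t(\x,\y)\|\leq\frac{\kappa}{t}\,p_t(\x,\y),\qquad p_t(\x,\y)\leq\lambda^{\bN}p_{\lambda t}(\x,\y).
\end{equation}
Moreover, for $g\in L^2(dw)$,
\begin{equation}\label{eq:Gamma}
t\,\Gamma(P_tg)(\x)^{1/2}\leq C\sum_{\sigma\in G}(P_t|g|)(\sigma\x).
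\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be the expression in parentheses in \eqref{eq:Poisson}. Since $\|\z\|\leq\|\y\|$, we have $t\|\nabla_\x A\|=2\|\x-\z\|/t\leq A$, and $A$ is non-increasing in $t$. This proves \eqref{eq:p}.

The first inequality in \eqref{eq:p} gives $p_t(\x',\y)\leq e^{\kappa\|\x-\x'\|/t}p_t(\x,\y)$. We may therefore differentiate under the integral sign, and
\[
t\|\nabla P_tg(\x')\|\leq C(P_t|g|)(\x)\qquad\text{for }\|\x'-\x\|\leq\sqrt2\,t .
\]
This bounds $t\|\nabla P_tg(\x)\|$. By the integral in \eqref{eq:delta}, it also bounds $t|\delta_\alpha P_tg(\x)|$ when $|\langle\x,\alpha\rangle|\leq t$. When $|\langle\x,\alpha\rangle|>t$, the quotient in \eqref{eq:delta} gives $t|\delta_\alpha P_tg(\x)|\leq (P_t|g|)(\x)+(P_t|g|)(\sigma_\alpha\x)$.
\end{proof}

\subsection{Stein's inequalities}

For a measurable function $F_t(\x)$ on $(0,\infty)\times\R^N$ set
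\[
\|F_t\|_{\bL^p}=\Big\|\Big(\int_0^\infty|F_t|^2\frac{dt}{t}\Big)^{1/2}\Big\|_p ,
\]
and let $\bL^p$ be the corresponding space. Put $P^*f=\sup_{t>0}P_t|f|$ and $Q_t=-t\partial_tP_t=t\|D\|e^{-t\|D\|}$.

The next theorem holds for every strongly continuous semigroup of self-adjoint operators on $L^2$ of a $\sigma$-finite measure space which preserve positivity, preserve the constant $1$, and are contractions on each $L^p$, $1\leq p\leq\infty$. We have just seen that $P_t$ is such a semigroup.

\begin{theorem}[{Stein \cite[Ch.~III, \S3, and Ch.~IV, Theorem 10]{Stein}}]\label{teo:Stein}
We have $\|P^*f\|_p\leq C_p\|f\|_p$ for $1<p\leq\infty$, and $\|Q_tf\|_{\bL^p}\leq C_p\|f\|_p$ for $1<p<\infty$.
\end{theorem}

\section{Vector valued estimates in the Dunkl setting}

\subsection{The group generated by a Dunkl operator}

For $\eta\in\R^N$ define a unitary operator on $L^2(dw)$ by
\[
U_\eta f=\F^{-1}\big(e^{i\langle\eta,\cdot\rangle}\F f\big).
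\]

\begin{lemma}\label{lem:energy}
Let $W\geq0$ be a bounded $G$-invariant $C^1$ function with $\|\nabla W\|\leq BW$ for a constant $B$. Then
\[
\int|U_\eta f|^2\,W\,dw\leq e^{B\|\eta\|}\int|f|^2\,W\,dw,\qquad f\in L^2(dw).
\]
\end{lemma}

\begin{proof}
By density we may take $f\in\mathcal S$. Then $u=U_{r\eta}f$ lies in $\mathcal S$, and $\partial_ru=T_\eta u$ in $L^2(dw)$. By \eqref{eq:parts} and \eqref{eq:Leibniz},
\[
\int (T_\eta u)\,W\bar u\,dw=-\int u\,W\,T_\eta\bar u\,dw-\int|u|^2\,\partial_\eta W\,dw .
\]
Therefore
\[
\frac{d}{dr}\int|u|^2\,W\,dw=-\int|u|^2\,\partial_\eta W\,dw\leq B\|\eta\|\int|u|^2\,W\,dw .
\]
Apply Gronwall's inequality on $0\leq r\leq1$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $1<p<\infty$. For all $\eta\in\R^N$ and $F\in\bL^p\cap\bL^2$,
\[
\|P_tU_{t\eta}F_t\|_{\bL^p}\leq C_p(1+\|\eta\|)^{\bN/2}\|F_t\|_{\bL^p}.
\]
\end{proposition}

\begin{proof}
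Suppose first that $p\geq2$, and let $q\in(1,\infty]$ be the exponent conjugate to $p/2$. Take a bounded $g\geq0$ with $\|g\|_q\leq1$, and put
\[
\lambda=1+\|\eta\|,\qquad \tilde g=\sum_{\sigma\in G}g\circ\sigma,\qquad W_t=P_{\lambda t}\tilde g .
\]
The function $W_t$ is bounded and $G$-invariant. By \eqref{eq:p}, it is of class $C^1$, and
\[
\|\nabla W_t\|\leq\frac{\kappa}{\lambda t}W_t,\qquad P_tg\leq\lambda^{\bN}W_t .
\]
We use the Cauchy--Schwarz inequality $|P_tv|^2\leq P_t(|v|^2)$, the symmetry of $P_t$, and then Lemma~\ref{lem:energy}, noting that $\|t\eta\|\leq\lambda t$. For almost every $t$ we get
\begin{align*}
\int|P_tU_{t\eta}F_t|^2g\,dw&\leq\int|U_{t\eta}F_t|^2\,P_tg\,dw\leq\lambda^{\bN}\int|U_{t\eta}F_t|^2\,W_t\,dw\\
&\leq e^\kappa\lambda^{\bN}\int|F_t|^2\,W_t\,dw\leq e^\kappa\lambda^{\bN}\int|F_t|^2\,P^*\tilde g\,dw .
\end{align*}
Integrate with respect to $dt/t$. By H\"older's inequality and Theorem~\ref{teo:Stein}, the right side is then at most
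\[
e^\kappa\lambda^{\bN}\|F_t\|_{\bL^p}^2\|P^*\tilde g\|_q\leq C\lambda^{\bN}\|F_t\|^2_{\bL^p}.
\]
The supremum of the left side over $g$ is $\|P_tU_{t\eta}F_t\|_{\bL^p}^2$. This settles the case $p\geq2$.

The map $F_t\mapsto P_tU_{t\eta}F_t$ is a contraction on $\bL^2$, and its adjoint is the same map with $-\eta$ in place of $\eta$. So the case $1<p<2$ follows by duality.
\end{proof}

\subsection{Symbols supported in an annulus}

For a bounded symbol $m$ and $f\in\mathcal S$ put
\[
S[m]f=\Big(\int_0^\infty|m(tD)f|^2\frac{dt}{t}\Big)^{1/2},\qquad
\mathfrak g[m]f=\Big(\int_0^\infty t^2\,\Gamma\big(m(tD)f\big)\frac{dt}{t}\Big)^{1/2}.
\]
Let $\hat b(\eta)=(2\pi)^{-N}\int b(\xi)e^{-i\langle\eta,\xi\rangle}d\xi$ be the \emph{classical} Fourier transform, and let $\|b\|_{W_2^a}=\|(1+\|\eta\|)^a\hat b\|_{L^2(d\eta)}$ be the classical Sobolev norm. Recall from \eqref{eq:na} that $a>\bN$.

\begin{proposition}\label{prop:annulus}
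Let $1<p<\infty$, and let $K\subset\R^N\setminus\{0\}$ be compact. For all $\theta\in W_2^a$ supported in $K$ and all $f\in\mathcal S$,
\[
\|S[\theta]f\|_p+\|\mathfrak g[\theta]f\|_p\leq C_{p,K}\|\theta\|_{W_2^a}\|f\|_p .
\]
\end{proposition}

\begin{proof}
Put $b(\xi)=\|\xi\|^{-1}e^{2\|\xi\|}\theta(\xi)$. This is $\theta$ times a fixed $C_c^\infty$ function, so $\|b\|_{W_2^a}\leq C\|\theta\|_{W_2^a}$. Since $2a-\bN>N$, the Cauchy--Schwarz inequality gives
\[
\int|\hat b(\eta)|(1+\|\eta\|)^{\bN/2}d\eta\leq C\|\theta\|_{W_2^a}.
\]
By Fourier inversion,
\[
\theta(t\xi)=\int\hat b(\eta)\,e^{-t\|\xi\|}\,e^{it\langle\eta,\xi\rangle}\,t\|\xi\|e^{-t\|\xi\|}\,d\eta .
\]
Hence, by Fubini's theorem,
\[
\theta(tD)f(\x)=\int\hat b(\eta)\,P_tU_{t\eta}Q_tf(\x)\,d\eta .
\]
Minkowski's inequality, Proposition~\ref{prop:key}, and Theorem~\ref{teo:Stein} now yield the bound for $S[\theta]$.

Next, write $\theta(tD)f=P_tF_t$, where $F_t=\tilde\theta(tD)f$ and $\tilde\theta(\xi)=e^{\|\xi\|}\theta(\xi)$. By \eqref{eq:Gamma}, the $G$-invariance of $dw$, and Proposition~\ref{prop:key} with $\eta=0$,
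\[
\|\mathfrak g[\theta]f\|_p\leq C\big\|P_t|F_t|\big\|_{\bL^p}\leq C\|F_t\|_{\bL^p}=C\|S[\tilde\theta]f\|_p .
\]
It remains to apply the first part to $\tilde\theta$.
\end{proof}

\section{Proofs of Theorems \ref{teo:upper}, \ref{teo:lower}, and Corollary \ref{coro}}

\begin{proof}[Proof of Theorem~\ref{teo:upper}]
By \eqref{eq:dom}, it is enough to treat $\mathfrak g_{\Gamma,\phi}$ and $S_\psi$. By Proposition~\ref{prop:meaning} and Fatou's lemma, we may assume that $f\in\mathcal S$. Let $m$ be $c_k\F\phi$ or $c_k\F\psi$, so that the square function in question is $\mathfrak g[m]f$ or $S[m]f$, respectively. By Proposition~\ref{prop:classes}, $m\in\cC^n_{2s}$.

Choose $\chi\in C_c^\infty(\R^N\setminus\{0\})$ with $\sum_{j\in\mathbb Z}\chi(2^{-j}\xi)=1$ for $\xi\neq0$, and put $\theta_j(\xi)=\chi(\xi)m(2^j\xi)$. Then
\[
m(tD)f=\sum_{j\in\mathbb Z}\theta_j(2^{-j}tD)f .
\]
By \eqref{eq:E}, the series converges uniformly together with its gradient. Minkowski's inequality and the substitution $t\mapsto2^jt$ give
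\begin{equation}\label{eq:sum}
S[m]f\leq\sum_{j\in\mathbb Z}S[\theta_j]f,\qquad \mathfrak g[m]f\leq\sum_{j\in\mathbb Z}2^j\,\mathfrak g[\theta_j]f .
\end{equation}
For $j\geq0$ and $|\beta|\leq n$ we have $|\partial^\beta\theta_j|\leq C2^{j(|\beta|-2s)}$. By H\"older's inequality,
\[
\|\theta_j\|_{W_2^a}\leq\|\theta_j\|_{W_2^0}^{1-a/n}\|\theta_j\|_{W_2^n}^{a/n}\leq C2^{j(a-2s)},\qquad j\geq0 .
\]
For $j<0$, the mean value theorem gives
\[
\|\theta_j\|_{W_2^a}\leq C\max_{|\beta|\leq n}\|\partial^\beta\theta_j\|_\infty\leq C\big(|m(0)|+2^j\big).
\]
Since $a<2s-1$, the series $\sum_j2^j\|\theta_j\|_{W_2^a}$ converges. If $m=c_k\F\psi$, then $m(0)=\int\psi\,dw=0$, and $\sum_j\|\theta_j\|_{W_2^a}$ converges too. The theorem follows from \eqref{eq:sum} and Proposition~\ref{prop:annulus}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:lower}]
By \eqref{eq:dom}, it is enough to treat $S=S_\psi$ and $S=S_{\nabla_k,\phi}$. Since $|Sf-Sf'|\leq S(f-f')$, Theorem~\ref{teo:upper} allows us to assume that $f\in\mathcal S$. Then $(Sf)^2=\sum_j(S[m_j]f)^2$, where the vector $m=(m_j)$ has the single entry $c_k\F\psi$ in the first case, and the entries $ic_k\xi_j\F\phi(\xi)$, $1\leq j\leq N$, in the second. In both cases $m$ is bounded and of class $C^n$, and $\|m\|$ is non-degenerate.

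By compactness, there are $t_1,\dots,t_l>0$ such that for each unit vector $\xi$ some $m(t_i\xi)$ is non-zero. Take $0\leq\zeta\in C_c^\infty(0,\infty)$ which is positive at all the $t_i$. The function
\[
c(\xi)=\int_0^\infty\zeta(t\|\xi\|)\,\|m(t\xi)\|^2\frac{dt}{t}
\]
is positive, homogeneous of degree zero, and of class $C^n$ on $\R^N\setminus\{0\}$. Hence the functions $\theta_j(\xi)=\zeta(\|\xi\|)m_j(\xi)/c(\xi)$ belong to $C_c^n(\R^N\setminus\{0\})\subset W_2^a$, and
\[
\sum_j\int_0^\infty m_j(t\xi)\overline{\theta_j(t\xi)}\,\frac{dt}{t}=1,\qquad\xi\neq0 .
\]
Let $g\in\mathcal S$ and $1/p+1/p'=1$. By Plancherel's theorem, the Cauchy--Schwarz and H\"older inequalities, and Proposition~\ref{prop:annulus},
\begin{align*}
\Big|\int f\bar g\,dw\Big|&=\Big|\sum_j\int_0^\infty\!\!\int m_j(tD)f\;\overline{\theta_j(tD)g}\,dw\,\frac{dt}{t}\Big|\\
&\leq\sum_j\|S[m_j]f\|_p\,\|S[\theta_j]g\|_{p'}\leq C\|Sf\|_p\|g\|_{p'} .
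\end{align*}
Taking the supremum over $\|g\|_{p'}\leq1$ gives $\|f\|_p\leq C\|Sf\|_p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro}]
Put $\psi(\x)=-\bN\phi(\x)-\sum_jx_j\partial_j\phi(\x)$. Then $\psi\in\cC^{2s}_{\bN+M}$ and $t\partial_t\phi_t=\psi_t$, whence
\begin{equation}\label{eq:ray}
\F\psi(t\xi)=t\partial_t\big[\F\phi(t\xi)\big].
\end{equation}
Taking $\xi=0$ shows that $\int\psi\,dw=0$. From \eqref{eq:ray} we also get $t\partial_t\phi_t(\x,\y)=\psi_t(\x,\y)$. By \eqref{eq:local} for $\phi$ and $\psi$, we may differentiate under the integral sign, so $S_{\nabla_t,\phi}f=S_\psi f$ for all $f\in L^p(dw)$. Theorem~\ref{teo:upper} gives the upper bound.

If $\F\psi$ vanishes on a ray $\{t\xi:t>0\}$, $\xi\neq0$, then by \eqref{eq:ray} $\F\phi$ is constant on it. The constant is zero, because $\F\phi$ decays at infinity. Thus $\F\psi$ is non-degenerate whenever $\F\phi$ is, and Theorem~\ref{teo:lower} gives the lower bound.
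\end{proof}

\end{document}
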